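\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{mathpazo}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rad}{\operatorname{rad}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\fd}{\operatorname{fd}}
\newcommand{\gd}{\operatorname{gl\,dim}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\lo}{\longrightarrow}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}

\begin{document}

\title[Free resolutions over absolute integral closures]
{Free resolutions of radical ideals in the absolute integral and
perfect closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
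Let $R$ be a $d$-dimensional Noetherian Henselian local domain of
residue prime characteristic. Asgharzadeh proved that the residue
field of the absolute integral closure $R^+$ has a resolution of
length at most $2d$ by countably generated free modules, and that
$R^+$ has global dimension two when $R$ is complete and $d=1$. We give
a short elementary proof, by induction on one exact sequence of ideals
of $R^+$. It covers prime and mixed characteristic at once and lowers
the length to $d+1$ for $d\geq1$. It also yields the companion theorem
on the perfect closure.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a domain and let $\Omega$ be an algebraic closure of its
fraction field. The elements of $\Omega$ that are integral over $R$
form the absolute integral closure $R^+$, whose study goes back to
Artin \cite{Ar}. If $(R,\fm)$ is local and Henselian, then $R^+$ is
quasi-local, and we write $\fm_{R^+}$ for its maximal ideal.

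Although $R^+$ is rarely Noetherian, it resembles a regular ring when
the residue characteristic is a prime $p$. In that case the flat
dimension of $R^+/\fm_{R^+}$ is at most $\dim R$, by work of Hochster
\cite{H} and of Aberbach and Hochster \cite[Theorem 3.1]{AH}.
Asgharzadeh \cite[Theorem 1.1]{A1} treated free resolutions. Our aim is
a simpler proof of his theorem, which we obtain in the following form.
The bound in \cite{A1} is $2d$.

\begin{theorem}\label{main}
Let $(R,\fm)$ be a Noetherian Henselian local domain of dimension $d$
whose residue field has characteristic $p>0$.
\begin{enumerate}
\item[i)] The module $R^+/\fm_{R^+}$ has a resolution by countably
generated free $R^+$-modules of length at most $\min\{d+1,2d\}$. In
particular, $\pd_{R^+}(R^+/\fm_{R^+})\leq 2d$.
\item[ii)] If $R$ is complete and $d=1$, then
$\gd R^+=\pd_{R^+}(R^+/\fm_{R^+})=2$.
\end{enumerate}
\end{theorem}

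When $R$ itself has characteristic $p$, its perfect closure is
$R_\infty:=\bigcup_jR^{1/p^j}\subseteq\Omega$. The same argument
proves the next result, which contains \cite[Theorem 1.2]{A1}.

\begin{theorem}\label{perfect}
Let $R$ be a Noetherian local domain of dimension $d$ and
characteristic $p>0$.
\begin{enumerate}
\item[i)] Every radical ideal of $R_\infty$ has a resolution by
countably generated free $R_\infty$-modules of length at most $d$.
\item[ii)] One has $\pd_{R_\infty}(R_\infty/\fp)\leq d+1$ for every
prime ideal $\fp$ of $R_\infty$.
\item[iii)] If $R_\infty$ is coherent, then $\gd R_\infty\leq d+1$.
This applies when $R$ is regular.
\item[iv)] If $R$ is regular and $d=1$, then $\gd R_\infty=2$.
\end{enumerate}
\end{theorem}

Two methods have been used for such bounds. Both start from a chain of
principal ideals with union $\rad(x)$, as we do. In \cite{A1} one
tensors together resolutions of the modules $R^+/\rad(x_i)$, and the
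exactness of the product rests on a Tor-independence statement drawn
from \cite{H}; see also \cite[Proposition 3.15]{A2}. The second method
is that of Bhatt and Scholze \cite[Lemma 3.16]{BS} and of Bhatt,
Iyengar and Ma \cite[Section 3]{BIM}, which Asgharzadeh and Ishizuka
\cite[Proposition 2.3]{AI} recently adapted to projective dimension in
a more general setting. One divides out the ideals $\rad(x_i)$ in turn,
treats the principal case over quotient rings that may have
zero-divisors, and returns by change of rings. In both methods each
parameter adds two to the projective bound. For $R_\infty$ the bound
$d+1$ on projective dimension is also known, by way of flat dimension
and a theorem of Osofsky \cite[Lemma 7.7 and Appendix]{A1}.

We use instead that \emph{the intersection of
$\rad(x_1,\ldots,x_{n-1})$ and $\rad(x_n)$ is again the radical of an
ideal with $n-1$ generators}. So induction applies to both ideals and
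to their intersection, and a mapping cone resolves their sum. The proof
of Theorem \ref{main} thus takes place among the ideals of one domain.
It needs no Tor-independence, no change of rings and no reduction to
characteristic $p$, and each parameter adds only one to the length.
The pattern of the induction is borrowed from the Mayer--Vietoris proof
that local cohomology vanishes above the number of generators
\cite[Theorem 3.3.1]{BrS}.

All rings are commutative with identity. A \emph{countable free
resolution} is a resolution by free modules of finite or countable
rank. The paper is arranged as follows. Section 2 contains elementary
preliminaries. Parts i) and ii) of Theorem \ref{main} are proved in
Sections 3 and 4, and Theorem \ref{perfect} in Section 5. The appendix,
on which nothing else depends, shows that the length $d+1$ is optimal.

\section{Preliminaries}

\textbf{2.A. Projective dimension over arbitrary rings.} We include
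the proofs of two standard lemmas.

\begin{lemma}\label{res}
Let $A$ be a ring.
\begin{enumerate}
\item[i)] If an $A$-module $M$ is the union of submodules
$M_0\subseteq M_1\subseteq\cdots$, then there is an exact sequence
$0\to\bigoplus_jM_j\to\bigoplus_jM_j\to M\to0$.
\item[ii)] Let $0\to K\to L\to M\to0$ be exact. If $K$ and $L$ have
countable free resolutions of length at most $n$, then $M$ has one of
length at most $n+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) The second map is summation. The first sends $(m_j)$ to
$(m_j-m_{j-1})$, where $m_{-1}=0$. Forming partial sums gives its
inverse on the kernel of the second.

ii) Lift $K\to L$ to a map $P_\bullet\to Q_\bullet$ of the given
resolutions. Its mapping cone resolves $M$ and has terms
$Q_i\oplus P_{i-1}$.
\end{proof}

\begin{lemma}\label{idem}
Let $\fa$ be a nonzero proper ideal of a domain $A$. If $\fa=\fa^2$,
then $\fa$ is not projective, and hence $\pd_A(A/\fa)\geq2$.
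\end{lemma}

\begin{proof}
Suppose that $\fa$ is projective and let $0\neq x\in\fa$. By the dual
basis lemma there are finitely many $a_i\in\fa$ and linear maps
$f_i:\fa\to A$ with $x=\sum a_if_i(x)=x\sum f_i(a_i)$. Then
$1=\sum f_i(a_i)$. This is absurd, as
$f_i(\fa)=f_i(\fa^2)\subseteq\fa$.
\end{proof}

\textbf{2.B. Roots in $R^+$ and $R_\infty$.} From now on $R$ is as in
Theorem \ref{main} and $A=R^+$, or $R$ is as in Theorem \ref{perfect}
and $A=R_\infty$. In both cases it is clear from the definition that
\begin{equation}\label{root}
t\in\Omega\ \text{ and }\ t^p\in A\quad\Longrightarrow\quad t\in A.
\end{equation}
In particular, every element of $A$ has a $p$-th root in $A$. So every
radical ideal of $A$ equals its square.

The ring $A$ is quasi-local. For $R^+$ this holds because a domain that
is module-finite over a Henselian local ring is local, and for
$R_\infty$ because each element has a power in $R$. Since $A$ is
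integral over $R$, its maximal ideal is $\fm_A=\rad(\fm A)$, where
$\fm$ is the maximal ideal of $R$. We write $\rad(x_1,\ldots,x_n)$ for
the radical of the ideal of $A$ generated by $x_1,\ldots,x_n$.

\section{Projective dimension of certain radical ideals}

In this section we prove Theorem \ref{main} i). The first lemma is the
principal case; compare \cite[Section 4]{A1}.

\begin{lemma}\label{one}
For $x\in A$, the ideal $\rad(x)$ is flat and has a countable free
resolution of length at most one.
\end{lemma}

\begin{proof}
We may assume $x\neq0$. Choose $t_j\in A$ with $t_0=x$ and
$t_{j+1}^p=t_j$. If $z\in\rad(x)$, then $z^{p^j}\in xA$ for some $j$.
So $(z/t_j)^{p^j}\in A$, and $z\in t_jA$ by \eqref{root}. Therefore
$\rad(x)$ is the ascending union of the free modules $t_jA$. Hence it
is flat, and Lemma \ref{res} i) provides the resolution.
\end{proof}

The second lemma is a variant of \cite[Proposition 2.11]{H}. The point
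is that $p$ need not lie in either ideal.

\begin{lemma}\label{sum}
If $\fa$ and $\fb$ are ideals of $A$ with $p\fb\subseteq\fa$, then
$\rad(\fa+\fb)=\rad(\fa)+\rad(\fb)$.
\end{lemma}

\begin{proof}
Only $\subseteq$ needs proof. Let $z^q=a+b$, where $q$ is a power of
$p$, $a\in\fa$ and $b\in\fb$. Choose $v\in A$ with $v^q=b$ and put
$u:=z-v$. Then $v\in\rad(\fb)$. Also $pv\in\rad(\fa)$, since
$(pv)^q=p^qb\in\fa$. By the binomial theorem, $z^q=u^q+v^q+pvc$ for
some $c\in A$. Thus $u^q=a-pvc\in\rad(\fa)$, and so $u\in\rad(\fa)$.
\end{proof}

\begin{proposition}\label{key}
Let $n\geq1$ and let $x_1,\ldots,x_n\in A$ satisfy
\begin{equation}\label{div}
px_i\in x_1A\quad\text{for all }i.
\end{equation}
Then $\rad(x_1,\ldots,x_n)$ has a countable free resolution of length
at most $n$, and its flat dimension is at most $n-1$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=1$ being Lemma \ref{one}. Let
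$n\geq2$ and set $I:=\rad(x_1,\ldots,x_{n-1})$ and $J:=\rad(x_n)$. Then
$I\cap J=\rad(x_1x_n,\ldots,x_{n-1}x_n)$, as in any ring, and
$I+J=\rad(x_1,\ldots,x_n)$ by Lemma \ref{sum} and \eqref{div}. So we
have an exact sequence
\begin{equation}\label{mv}
0\lo\rad(x_1x_n,\ldots,x_{n-1}x_n)\lo I\oplus J\lo
\rad(x_1,\ldots,x_n)\lo0.
\end{equation}
The sequences $x_1,\ldots,x_{n-1}$ and $x_1x_n,\ldots,x_{n-1}x_n$
inherit \eqref{div}. By induction and Lemma \ref{one}, the first two
modules in \eqref{mv} have countable free resolutions of length at most
$n-1$ and flat dimension at most $n-2$. Lemma \ref{res} ii) now gives
the resolution of the third, and its flat dimension is at most
$(n-2)+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} i)]
If $d=0$, then $R^+/\fm_{R^+}=R^+$ is free. Let $d\geq1$ and choose a
system of parameters $x_1,\ldots,x_d$ of $R$. If $p\neq0$ in $R$, then
$p$ is a nonzero nonunit of a domain, so we can take $x_1=p$. Whether
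or not $p=0$, condition \eqref{div} holds. By Proposition \ref{key},
the ideal $\fm_{R^+}=\rad(x_1,\ldots,x_d)$ has a countable free
resolution of length at most $d$. Hence $R^+/\fm_{R^+}$ has one of
length at most $d+1\leq2d$.
\end{proof}

\begin{remark}
The assertion on flat dimension was not used above. It recovers the
bound of Aberbach and Hochster, and we need it in Section 5. Our
argument says nothing about equal characteristic zero, which is the
subject of \cite[Question 9.1]{A1}.
\end{remark}

\section{Global dimension of $R^+$ in dimension one}

As in \cite{A1}, we use that $R^+$ is a valuation ring in this case.
Lemma \ref{res} i) takes the place of the results on
$\aleph_0$-Noetherian rings used there. We also need Auslander's
formula \cite{Au}: the global dimension of a ring is the supremum of
the projective dimensions of its cyclic modules.

\begin{proof}[Proof of Theorem \ref{main} ii)]
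By Cohen's structure theorem \cite[Theorem 29.4]{M}, $R$ is
module-finite over a complete discrete valuation ring $V$, and so
$R^+=V^+$. As $V$ is complete, its valuation extends uniquely to a
real valuation $w$ of $\Omega$, whose valuation ring is $V^+$
\cite[Chapter II, \S2]{Se}.

Let $\fa$ be a nonzero ideal of $R^+$. Choose nonzero
$a_0,a_1,\ldots\in\fa$ whose values are nonincreasing and tend to
$\inf w(\fa)$, taking a constant sequence if the infimum is attained.
Then $\fa$ is the ascending union of the free modules $a_jR^+$, so
$\pd\fa\leq1$ by Lemma \ref{res} i). Hence $\gd R^+\leq2$. On the other
hand $0\neq\fm_{R^+}=\fm_{R^+}^2$, so $\pd(R^+/\fm_{R^+})\geq2$ by
Lemma \ref{idem}.
\end{proof}

\section{The perfect closure}

Here $A=R_\infty$, so that \eqref{div} holds for every sequence. Put
$k:=A/\fm_A$.

\begin{proof}[Proof of Theorem \ref{perfect}]
If $d=0$, then $A$ is a field, so assume $d\geq1$.

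i) and ii) Let $\fa$ be a proper radical ideal of $A$. Each element of
$\fa$ has a power in $\fa\cap R$. In a $d$-dimensional Noetherian local
ring, every proper ideal has the same radical as an ideal with $d$
generators \cite[Theorem 9.13]{I}. Thus $\fa=\rad(x_1,\ldots,x_d)$ for
some $x_i\in R$, and Proposition \ref{key} applies.

iii) Proposition \ref{key}, applied to $\fm_A$, gives $\fd_Ak\leq d$.
Let $\fb$ be a finitely generated ideal. Since $A$ is coherent and
quasi-local, $\fb$ has a minimal resolution by finite free modules. The
rank of its $d$-th term is the dimension of
$\Tor_d^A(\fb,k)\cong\Tor_{d+1}^A(A/\fb,k)=0$. So $\pd\fb\leq d-1$.

An arbitrary ideal $\fa$ is the ascending union of the ideals
$(\fa\cap R^{1/p^j})A$. These are finitely generated, because
$R^{1/p^j}\cong R$. Lemma \ref{res} i) gives $\pd\fa\leq d$, whence
$\gd A\leq d+1$.

If $R$ is regular, its Frobenius map is flat \cite{K}, and so $A$ is
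flat over each $R^{1/p^j}$. A finitely generated ideal of $A$ has the
form $\fc A\cong\fc\otimes_{R^{1/p^j}}A$ for an ideal $\fc$ of some
$R^{1/p^j}$, and is therefore finitely presented. Thus $A$ is coherent.

iv) Combine iii) with Lemma \ref{idem}, applied to $\fm_A$.
\end{proof}

\section{Appendix}

We show that the resolution of Theorem \ref{main} i) cannot be
shortened. In contrast with the previous sections, this uses a deep
result. If $(R,\fm)$ is a complete Noetherian local domain of residue
prime characteristic, then there is an $R^+$-algebra $B$ with
$\fm B\neq B$ on which some system of parameters of $R$ is a regular
sequence. This is due to Hochster and Huneke \cite{HH} in prime
characteristic, and to Shimomoto \cite{Sh}, building on Andr\'e
\cite{An}, in mixed characteristic. For the corresponding lower bound
on flat dimension, see \cite[Theorem 3.5]{AH}.

\begin{proposition}
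Let $R$ be a complete Noetherian local domain of residue prime
characteristic and of dimension $d\geq1$. Then
$\pd_{R^+}(R^+/\fm_{R^+})=d+1$.
\end{proposition}

\begin{proof}
Put $A:=R^+$ and $k:=A/\fm_A$. If a sequence in $\fm_A$ satisfies
\eqref{div} and $I$ is the radical of the ideal it generates, then
$\Tor_i^A(I,k)=0$ for all $i\geq0$. For one element this holds because
$I$ is flat and $I=I^2\subseteq\fm_AI$. The general case follows by
induction from \eqref{mv}. Taking $I=\fm_A$, we get $\Tor_d^A(k,k)=0$.

Suppose that $\pd_Ak\leq d$. Projective $A$-modules are free
\cite[Theorem 2.5]{M}, so $k$ has a free resolution $F_\bullet$ with
$F_{d+1}=0$. The map $F_d\to F_{d-1}$ is injective modulo $\fm_A$,
since $\Tor_d^A(k,k)=0$. Its restriction to the span of finitely many
basis vectors therefore has a maximal minor that is a unit, and so is a
split injection. It follows that $F_d\otimes M\to F_{d-1}\otimes M$ is
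injective for every $A$-module $M$. In other words, $\Tor_d^A(k,-)=0$.

Now take $B$ as above, with a $B$-regular system of parameters
$y_1,\ldots,y_d$, and put $B_i:=B/(y_1,\ldots,y_i)B$. As $y_i$ kills
$k$, the exact sequence
$$0\lo B_{i-1}\stackrel{y_i}{\lo}B_{i-1}\lo B_i\lo0$$
induces a surjection $\Tor_i^A(k,B_i)\to\Tor_{i-1}^A(k,B_{i-1})$. Hence
$\Tor_d^A(k,B_d)=0$ maps onto $B/\fm_AB$. So $\fc B=B$ for some
finitely generated ideal $\fc\subseteq\fm_A$. A power of $\fc$ lies in
$\fm A$, which gives $\fm B=B$, a contradiction. Thus $\pd_Ak\geq d+1$,
and Theorem \ref{main} gives the reverse inequality.
\end{proof}

\end{document}
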